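\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\se}{\subseteq}
\newcommand{\hR}{\hat R}
\newcommand{\hQ}{\hat Q}
\newcommand{\oZ}{\mathbb Z}
\newcommand{\oP}{\mathbb P}
\newcommand{\oS}{\mathbb S}
\newcommand{\oC}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\gf}{\varphi}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Hereditarily Separable Modules,\\ Whitehead Modules and $\aleph_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare hereditarily separable modules with Whitehead modules over a countable p.i.d.\ with finitely many primes. Over $\oZ_{(p)}$ it is consistent that all Whitehead modules are free while some hereditarily separable module is not. This situation implies $2^{\aleph_0}\geq\aleph_4$, and the value $\aleph_4$ is attained. We also answer two questions of Eklof, Mekler and Shelah about modules of cardinality $\aleph_1$: a non-free hereditarily separable module yields a non-free Whitehead module even if there is only one prime, but consistently it need not be a Whitehead module itself.
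\end{abstract}

\section*{Introduction}

A torsion-free module $H$ over a p.i.d.\ $R$ is {\bf separable} if its pure submodules of finite rank are free direct summands, and {\bf hereditarily separable} if all its submodules are separable. It is a {\bf Whitehead module} if $\Ext(H,R)=0$. For countable $R$, the class of Whitehead modules lies between the class of free modules and the class of hereditarily separable ones. For $R=\oZ$, Shelah showed that ZFC does not decide whether either inclusion is proper (see \cite{EM}). Eklof, Mekler and Shelah \cite{EMS} listed the four resulting cases and proved the last of them consistent with GCH:

\begin{quote}
{\em Case 4.} All Whitehead $R$-modules are free, but some hereditarily separable $R$-module is not free.
\end{quote}

Their example needs infinitely many primes. For a countable p.i.d.\ with finitely many primes, but more than one, they proved that a non-free hereditarily separable module of cardinality $\aleph_1$ gives rise to a non-free Whitehead module of cardinality $\aleph_1$. This leaves three questions, the first two of which are posed at the end of \cite{EMS}.

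\begin{enumerate}
\item {\em One prime.} Is the same true over a discrete valuation ring?
\item {\em Individual modules.} When there are finitely many primes, must a hereditarily separable module of cardinality $\aleph_1$ itself be Whitehead? An assertion of this kind appears in \cite[Thm.~3.6]{Sh79}, with a proof that was found in \cite{EMS} to be defective.
\item {\em Larger cardinals.} Is Case 4 really excluded when there are finitely many primes? The introduction of \cite{EMS} says so for two or more primes, but the theorem proved there concerns only $\aleph_1$.
\end{enumerate}

We answer all three. The answer to the third depends on the size of the continuum, and is our main theorem. For a set $P$ of primes, $\oZ_{(P)}$ is the ring of rationals with denominators prime to the members of $P$.

\begin{theorem}\label{main}
Let $R=\oZ_{(P)}$, where $P$ is finite and non-empty. Then Case 4 for $R$ implies $2^{\aleph_0}\geq\aleph_4$, and it is consistent with ZFC $+$ $2^{\aleph_0}=\aleph_4$.
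\end{theorem}

The lower bound follows from parts (i) and (ii) of the next theorem, which is proved in ZFC. Part (i) also answers the first question affirmatively.

\begin{theorem}\label{zfc}
Let $R$ be a countable p.i.d.\ with finitely many primes. Suppose that there is a non-free hereditarily separable $R$-module, and let $\kappa$ be the least cardinality of one. Then there is a non-free Whitehead $R$-module of cardinality $\kappa$, provided that

(i) $\kappa\leq\aleph_2$, or

(ii) $\kappa\geq2^{\aleph_0}$, or

(iii) $R$ contains a field.
\end{theorem}

The second question has a consistently negative answer.

\begin{theorem}\label{small}
Let $R$ be as in Theorem~\ref{main}. It is consistent with ZFC that some hereditarily separable $R$-module of cardinality $\aleph_1$ is not a Whitehead module.
\end{theorem}

The cardinal $\aleph_4$ arises as follows. Hereditary separability turns out to be the Whitehead property up to multiplication by a unit of the completion of $R$. If $\kappa\geq2^{\aleph_0}$, we can diagonalize against all the units. Otherwise we remove the unit by means of a form of monochromatic uniformization. At $\aleph_n$ this requires a colour to be recovered additively from $n$ $p$-adic numbers, each examined in isolation, of which only the sum is controlled. For $n=2$ it can be done, essentially because actions of countable abelian groups are hyperfinite. For $n=3$ there is an obstruction coming from Cauchy's functional equation. So a witness to Case 4 needs cardinality at least $\aleph_3$, and the continuum must be larger still.

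We use several earlier ideas. Lemma~\ref{wit} and the modules built from it in section~\ref{sec:zfc} are versions of Shelah's $\lambda$-systems \cite{Sh85} as applied to Whitehead groups by Eklof and Shelah \cite{ES94}. Lemma~\ref{decode} is a uniform version, for translations, of the hyperfiniteness theorem of Gao and Jackson \cite{GJ}; our proof adapts the argument for unions due to Conley, Jackson, Marks, Seward and Tucker-Drob \cite[\S7]{CJMST}. The module in section~\ref{sec:four} has the familiar product form of $\aleph_n$-free constructions (compare \cite{Sh07}), and the rigidity exploited there is related to the Ulam stability theorems of \cite{KR} and \cite{BLP}. The generic module in section~\ref{sec:one} is modelled on the non-reflexive Whitehead group of \cite{ES01}, where homomorphisms are likewise controlled stage by stage; see also \cite{Sh81}.

Theorem~\ref{zfc} is proved in section~\ref{sec:zfc}, which uses no forcing. Section~\ref{sec:forcing} describes an iteration which is applied in section~\ref{sec:four} to finish the proof of Theorem~\ref{main}, and in section~\ref{sec:one} to prove Theorem~\ref{small}.

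\section*{Preliminaries}

Throughout, $R$ is a countable p.i.d., not a field, with finitely many primes. Their product is $\pi$, and the quotient field is $Q$. The completions at a prime $p$ are $\hR_p$ and $\hQ_p$, and we put $\hR=\prod_p\hR_p$ and $\hQ=\prod_p\hQ_p$. Then $Q\cap\hR=R$, and $\hQ/\hR\cong Q/R$ is injective with endomorphism ring $\hR$.

A submodule of $(Q/R)^s$ which is not finitely generated contains a copy of some $\hQ_p/\hR_p$. So if $T$ is torsion-free of finite rank and not free, then $\Hom(T,Q/R)$ is uncountable while $\Hom(T,Q)$ is countable. By Pontryagin's criterion it follows that Whitehead modules, like separable ones, are {\bf $\aleph_1$-free}: their countable submodules are free.

We use the following standard facts (see \cite[Chaps.~IV and XII]{EM}). Let $H$ be a non-free module of uncountable cardinality $\lambda$ whose smaller submodules are all free. Then $\lambda$ is regular, by Shelah's singular compactness theorem. Moreover $H$ is the union of a continuous chain of smaller pure submodules $H_\alpha$ ($\alpha<\lambda$) such that the set $E$ of limit ordinals $\alpha$ with $H_{\alpha+1}/H_\alpha$ non-free is stationary. If $\diamondsuit_\lambda(E)$ holds and none of these non-free quotients is Whitehead, then $H$ is not Whitehead.

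Say that a homomorphism $\gf\colon H\to\hQ$ {\bf splits} if $\gf=\chi+h$ for homomorphisms $\chi\colon H\to\hR$ and $h\colon H\to Q$.

\begin{lemma}\label{unit}
Let $H$ be $\aleph_1$-free.

(i) $H$ is Whitehead if and only if every $\gf\colon H\to\hQ$ splits.

(ii) $H$ is hereditarily separable if and only if for every $\gf\colon H\to\hQ$ there is a unit $u$ of $\hR$ such that $u\gf$ splits.
\end{lemma}

\proof
The map $\gf$ splits exactly when the induced map $\bar\gf\colon H\to Q/R$ lifts to $Q$. Every map from a torsion-free module to $Q/R$ has the form $\bar\gf$, because $\hR$ is pure-injective. This proves (i).

Suppose $H$ is hereditarily separable and $\bar\gf\neq0$. Let $B$ be the kernel and $T$ the image of $\bar\gf$. Let $\sigma$ be the product of the primes at which $T$ is non-zero, and choose $x$ with $\bar\gf(x)=\sigma^{-1}+R$. Then $\sigma x\in B$, and $\sigma x\notin pB$ for $p\mid\sigma$. Since $B$ is separable, there is $h\colon B\to R$ with $h(\sigma x)$ prime to $\sigma$. Extend it to $h\colon H\to Q$. The induced map $T\to Q/R$ is multiplication by some $u\in\hR$, and $u\equiv h(\sigma x)\pmod\sigma$. We may take the components of $u$ at the other primes to be $1$. Then $u$ is a unit and $u\gf-h$ has values in $\hR$.

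Conversely, assume the condition in (ii). It passes to each submodule $B$, since $\hQ$ is injective. Let $Rx\neq0$ be pure in $B$. Choose $\gf\colon B\to\pi^{-1}\hR$ with $\bar\gf(x)=\pi^{-1}+R$, and write $u\gf=\chi+h$. Then $\pi h$ maps $B$ into $R$, and $\pi h(x)\equiv u\pmod\pi$ is a unit of $R$. So $Rx$ is a summand of $B$. Separability follows by induction on rank. \qed

The next lemma extracts witnesses to non-freeness. In its notation, call $J'\se J$ {\bf small} if some countable-to-one function assigns to each $\nu\in J'$ a finite initial segment of one of the sequences $d^i_\nu$, and {\bf large} otherwise. A countable union of small sets is small.

\begin{lemma}\label{wit}
Let $H$ be $\aleph_1$-free but not free, and let $\kappa$ be the least cardinality of a non-free submodule. There are a prime $p$, integers $n,r\geq1$ with $\aleph_n\leq\kappa$, a set $J$ of cardinality $\kappa$, and, for each $\nu\in J$, elements $e_{\nu,1},\dots,e_{\nu,r}$ of $H$, a vector $a_\nu\in\hR_p^{\,r}$ and sequences $d^i_\nu=\langle d^i_{\nu,k}:k<\omega\rangle$ in $H$ $(1\leq i\leq n)$, such that:

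(a) the family of all the $e_{\nu,j}$ is linearly independent;

(b) $a_{\nu,1}=1$, and $a_{\nu,1},\dots,a_{\nu,r}$ are linearly independent over $R$;

(c) $\sum_j a_{\nu,j}e_{\nu,j}=\sum_i\sum_k p^kd^i_{\nu,k}$ in the $p$-adic completion of $H$;

(d) $J$ contains $\kappa$ disjoint large sets.
\end{lemma}

\proof
Suppose $A_1,\dots,A_m$ are submodules with pure sum $A$, and $K\supseteq A$ is pure in $H$ with $K/A$ not free. We claim that there are a non-empty linearly ordered set $J$ and, for $\nu\in J$, a list $A^\nu_1,\dots,A^\nu_{n_\nu}$ of submodules beginning with $A_1,\dots,A_m$ and having pure sum $A^\nu$, and a pure submodule $K^\nu$ with $A^\nu\se K^\nu\se K$, such that:
\begin{enumerate}
\item $K^\nu/A^\nu$ is non-free of finite rank, and $\aleph_{n_\nu-m}\leq|K/A|$;
\item $K^\nu\se A^{\nu'}$ whenever $\nu<\nu'$;
\item no countable-to-one function assigns to each $\nu$ a finite sequence from one of the $A^\nu_i$ with $m<i\leq n_\nu$.
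\end{enumerate}
Use induction on $|K/A|$. If $K/A$ is not $\aleph_1$-free, a single $\nu$ with $n_\nu=m$ will do. Otherwise shrink $K$ so that $\lambda=|K/A|$ is minimal; then $\lambda$ is regular and uncountable. Lifting a filtration of $K/A$, we get a continuous chain of submodules $B_\alpha\se K$ of cardinality $<\lambda$, with $A+B_\alpha$ pure, and a stationary set $E$ of limit ordinals at which $(A+B_{\alpha+1})/(A+B_\alpha)$ is not free. For $\alpha\in E$ obtain $J_\alpha$ from the list $A_1,\dots,A_m,B_\alpha$ and the module $A+B_{\alpha+1}$. Let $J$ be the ordered sum of the $J_\alpha$. A function as in 3 would, by induction, assign a sequence from $B_\alpha$ to some member of $J_\alpha$, for every $\alpha\in E$. By Fodor's lemma it would then have an uncountable fibre. This proves the claim, and shows that 3 remains true if $E$ is replaced by a stationary subset.

Apply the claim with $m=0$ and $|K|=\kappa$. Fix $\nu$, and let $T_0$ be a free submodule of full rank in $T=K^\nu/A^\nu$. Some $\hQ_p/\hR_p$ embeds in $T/T_0$, and the embedding is given by a non-zero element of $\hR_p\otimes T_0$ which vanishes in the $p$-adic completion of $T$. Write this element as $\sum_{j\leq r}a_j\otimes\bar e_j$ with $r$ minimal. Then the $a_j$ are independent over $R$, and so are the $\bar e_j$. The completion is torsion-free, so after reordering and dividing by $a_1$ we may assume $a_1=1$. Lift the $\bar e_j$ to $e_{\nu,j}\in K^\nu$. By purity $\sum_j a_je_{\nu,j}$ lies in the completion of $A^\nu$, which gives (c) with $d^i_{\nu,k}\in A^\nu_i$. Clause 2 gives (a).

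Finally, split $E$ into $\kappa$ stationary sets. Each gives a large set, and that has a large subset on which $p$, $n_\nu$ and $r$ are constant. Keep $\kappa$ of these subsets having the same constants. \qed

\section{Necessity of a large continuum}\label{sec:zfc}

We begin with the lemma that handles two summands.

\begin{lemma}\label{decode}
Let $\Gamma$ be a countable torsion-free abelian group. One can associate with each embedding $\iota\colon\Gamma\to\hR_p$ functions $\Phi^\iota_k\colon\hR_p\to\Gamma$ $(k<\omega)$ so that $\Phi^\iota_k(w)$ depends only on $k$ and the reductions of $\iota$ and $w$ modulo $p^k$, and, for all $w$ and $\gamma$,
$$\Phi^\iota_k(w+\iota\gamma)-\Phi^\iota_k(w)=\gamma\quad\text{for all but finitely many }k.$$
\end{lemma}

\proof
Enumerate $\Gamma$ as $\{\gamma_m:m<\omega\}$ and fix a basis of $\Gamma_m=\langle\gamma_0,\dots,\gamma_m\rangle\cong\oZ^{d_m}$. Identify $\Gamma$ with its image. Let $\rho_m(v,w)$ be the maximum norm of $v-w$ if $v-w\in\Gamma_m$, and $\infty$ otherwise. Write $B_m(w,s)$ for its closed balls. Put $N_m=4^{d_m}+1$. Independently of $\iota$, choose positive integers $r_m$ and $s_m=(2N_{m+1}+1)r_m$ with
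\begin{equation}\label{scales}
\{0,\gamma_m\}+\sum_{l<m}B_l(0,4s_l)\se B_m(0,r_m).
\end{equation}

Let $k_m$ be least such that the elements of $B_m(0,2s_m)$ are distinct modulo $p^{k_m}$. Following a fixed enumeration of $R/p^{k_m}R$, choose greedily a maximal set of residues no two of which differ by an element of $B_m(0,s_m)$. Call the elements of $\hR_p$ with these residues {\em $m$-centres}. Distinct $m$-centres are more than $s_m$ apart, and every point is within $s_m$ of one. So a ball $B_m(w,2s_m)$ contains at most $4^{d_m}$ of them. They have distinct residues, and we order them by the enumeration.

Define maps $\sigma^n_m\colon\hR_p\to\hR_p$ for $m\leq n$, by induction on $n$ and downward induction on $m$. Let $\sigma^n_n$ be the identity. Call $n>m$ {\em active} at an $m$-centre $c$ if $\sigma^n_{m+1}$ is not constant on $B_{m+1}(c,r_{m+1})$. Put
$$t(c,n)=s_m+2r_m\min\bigl(N_{m+1},\ |\{n':m<n'<n,\ n'\text{ active at }c\}|\bigr),$$
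so that $t(c,n)\leq2s_m-r_m$. Let $\tau^n_m(w)$ be the first $m$-centre $c$ with $\rho_m(w,c)\leq t(c,n)$, and let $\sigma^n_m=\sigma^n_{m+1}\circ\tau^n_m$.

We claim that for each ball $B=B_m(w,r_m)$ there are at most $N_m$ values $n\geq m$ for which $\sigma^n_m$ is not constant on $B$. Fix a bound $L$ on $n$ and argue by downward induction on $m\leq L$, the case $m=L$ being trivial. Suppose $m<n\leq L$ and $\sigma^n_m$ is not constant on $B$. Then neither is $\tau^n_m$, so for some $m$-centre $c$ the ball $B_m(c,t(c,n))$ meets $B$ without containing it. Hence
\begin{equation}\label{cut}
\rho_m(w,c)-r_m\leq t(c,n)<\rho_m(w,c)+r_m.
\end{equation}
Now $c$ and the points of $\tau^n_m[B]$ lie in $B_m(w,2s_m)$, which is contained in $B_{m+1}(c,r_{m+1})$. So $n$ is active at $c$. By induction at most $N_{m+1}$ numbers $n\leq L$ are active at $c$. Their radii $t(c,n)$ are therefore distinct and differ by multiples of $2r_m$, and at most one satisfies (\ref{cut}). There are at most $4^{d_m}$ choices of $c$, and allowing for $n=m$ gives the claim.

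By (\ref{scales}), $\tau^n_{m-1}\circ\dots\circ\tau^n_0$ takes both $w$ and $w+\gamma_m$ into $B_m(w,r_m)$. So $\sigma^n_0(w)=\sigma^n_0(w+\gamma_m)$ for almost all $n$. Put $\Phi^\iota_k(w)=w-\sigma^n_0(w)\in\Gamma$, where $n\leq k$ is largest such that $k_0,\dots,k_{n-1}\leq k$. This $n$ tends to infinity with $k$. Both it and the displacement $w-\sigma^n_0(w)$ are computed from the reductions of $\iota$ and $w$ modulo $p^k$. \qed

For the rest of this section, let $H$ be a non-free hereditarily separable module of least cardinality $\kappa$, with data as in Lemma~\ref{wit}. Using fixed representatives of $R/pR$, expand each $a\in\hR_p^{\,r}$ as $\sum_kp^ka^{(k)}$ with $a^{(k)}\in R^r$. Define {\bf labels}
$$\ell^i_{\nu,k}=\langle i,\ k,\ d^i_\nu\rest(k+1),\ a_\nu\bmod p^{k+1}\rangle.$$
For a function $f$ on labels, let $\Sigma_\nu(f)=\sum_{i,k}p^kf(\ell^i_{\nu,k})$. Call a family $\langle\xi_\nu:\nu\in J'\rangle$ in $\hR_p$ {\bf trivial} if for some $R$-valued $f$
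$$\xi_\nu\in\Sigma_\nu(f)+a_\nu\cdot R^r\qquad\text{for all }\nu\in J'.$$
The trivial families form a group. It makes no difference if we allow $f$ to be $\hR_p$-valued. Indeed, a label $\ell_k$ determines its predecessors $\ell_0,\dots,\ell_{k-1}$, so we can choose $s(\ell_k)\in R$ congruent to $\sum_{j\leq k}p^jf(\ell_j)$ modulo $p^{k+1}$. We then replace $f(\ell_0)$ by $s(\ell_0)$, and $f(\ell_k)$ by $p^{-k}(s(\ell_k)-s(\ell_{k-1}))$ for $k>0$.

\begin{lemma}\label{build}
If $J'$ is large and every family indexed by $J'$ is trivial, then there is a non-free Whitehead module of cardinality $\kappa$.
\end{lemma}

\proof
Let $W$ be generated by the labels of the $\nu\in J'$, by $r$-tuples $v_\nu$, and by elements $z_{\nu,k}$ ($k\geq1$), subject to
$$pz_{\nu,k+1}-z_{\nu,k}-a_\nu^{(k)}\cdot v_\nu+\sum_i\ell^i_{\nu,k}=0\qquad(\nu\in J',\ k<\omega),$$
where $z_{\nu,0}=0$. The left-hand sides are independent in the free module on the generators. So $\Ext(W,R)=0$ means that they can be given arbitrary values $c_{\nu,k}\in R$ by an $R$-valued function $f$ on the generators. Triviality of $\langle\sum_kp^kc_{\nu,k}\rangle$ provides $f$ on the labels and the $v_\nu$ with
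$$\sum_kp^k\Bigl(c_{\nu,k}+a^{(k)}_\nu\cdot f(v_\nu)-\sum_if(\ell^i_{\nu,k})\Bigr)=0.$$
The sum of the first $k$ terms is divisible by $p^k$ in $R$, and we take $f(z_{\nu,k})$ to be the quotient. Thus $W$ is Whitehead.

Suppose $W$ has a basis. Modulo the labels, $W$ is a direct sum $\bigoplus_\nu T_\nu$, and the entries of $v_\nu$ are independent in $T_\nu$. Let $W_\nu$ be spanned by the basis elements occurring in the labels of $\nu$. The relation $a_\nu\cdot v_\nu=0$ holds in the completion of the free module $W/W_\nu$, so the entries of $v_\nu$ are dependent over $R$ modulo $W_\nu$. Hence some label of $\nu$ involves a basis element with non-zero $T_\nu$-component. A given label can do this for only finitely many $\nu$, and only countably many labels contain a given sequence $d^i_\nu\rest(k+1)$. So $J'$ is small, a contradiction.

Finally $|W|\leq\kappa$, and equality holds by the minimality of $\kappa$. \qed

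\noindent{\sc Proof of Theorem~\ref{zfc}.}
Given $\xi\in\hR_p^{\,J}$, choose $\gf\colon H\to\hQ$ with $\gf(e_{\nu,1})=\xi_\nu$ and $\gf(e_{\nu,j})=0$ for $j>1$. By Lemma~\ref{unit}, $u\gf=\chi+h$ for some unit $u$, and $h(e_{\nu,j})\in Q\cap\hR=R$. Replace $u$ and $\chi$ by their $p$-components. Then (c) gives $q_\nu\in R^r$ with
\begin{equation}\label{sum}
u\xi_\nu+a_\nu\cdot q_\nu=w^1_\nu+\dots+w^n_\nu,\qquad\text{where }w^i_\nu=\sum_kp^k\chi(d^i_{\nu,k}).
\end{equation}
In particular $u\xi$ is trivial.

Suppose first that $\kappa\geq2^{\aleph_0}$. Choose disjoint large sets $J_u$ indexed by the units $u$ of $\hR_p$. If each $J_u$ carried a non-trivial family $\zeta^u$, we could let $\xi$ be $u^{-1}\zeta^u$ on $J_u$, and then no $u\xi$ would be trivial. So Lemma~\ref{build} applies to some $J_u$.

Now suppose that $\kappa<2^{\aleph_0}$ and that (i) or (iii) holds. Say that $J'$ {\bf satisfies monochromatic uniformization} if for every $c\colon J'\to R$ there is an $R$-valued function $g$ on labels such that, for each $\nu\in J'$, $\sum_ig(\ell^i_{\nu,k})=c(\nu)$ for almost all $k$. For $n=1$ this is the notion of \cite{EMS}. We show that of two disjoint large sets $J_0$, $J_1$, at least one has this property.

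Suppose $c_0$ and $c_1$ are counterexamples. The subfield $K$ of $\hQ_p$ generated by $R$ and all the $a_{\nu,j}$ has cardinality $<2^{\aleph_0}$, so there is $\theta\in\hR_p\setminus K$. Apply (\ref{sum}) with $\xi_\nu=\theta^\varepsilon c_\varepsilon(\nu)$ for $\nu\in J_\varepsilon$. For some $\varepsilon\in\{0,1\}$ we have $u\theta^\varepsilon\notin K$. For $\nu\in J_\varepsilon$ the map
$$\iota_\nu\colon\Gamma=R\times R^r\to\hR_p,\qquad\iota_\nu(c,q)=u\theta^\varepsilon c+a_\nu\cdot q,$$
is then injective by (b), and $\sum_iw^i_\nu=\iota_\nu(\gamma_\nu)$, where $\gamma_\nu=(c_\varepsilon(\nu),q_\nu)$. The label $\ell^i_{\nu,k}$ determines $\iota_\nu$ and $w^i_\nu$ modulo $p^k$. We use this to attach elements of $\Gamma$ to the labels so that their sum over $i$ is eventually $\gamma_\nu$.

If $R$ contains a field, write $\Gamma$ as an increasing union of finite-dimensional subspaces $\Gamma_m$ over that field, with $\Gamma_0=0$. Let $m\leq k$ be largest such that $\iota_\nu\bmod p^k$ is injective on $\Gamma_m$. Choose a linear left inverse $R/p^kR\to\Gamma_m$, depending only on $k$ and $\iota_\nu\bmod p^k$, and attach to $\ell^i_{\nu,k}$ its value at $w^i_\nu$.

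If $R$ contains no field, then it has characteristic $0$, and (i) gives $n\leq2$. Apply Lemma~\ref{decode} with $\iota=\iota_\nu$. When $n=2$, attach $\Phi^\iota_k(w^1_\nu)$ to $\ell^1_{\nu,k}$ and $-\Phi^\iota_k(-w^2_\nu)$ to $\ell^2_{\nu,k}$. When $n=1$, use $\Phi^\iota_k(w^1_\nu)-\Phi^\iota_k(0)$. In every case the first coordinates uniformize $c_\varepsilon$, a contradiction.

So let $J'$ be large and satisfy monochromatic uniformization. For an arbitrary family $\xi$ on $J'$, (\ref{sum}) gives
$$\xi_\nu=\sum_iu^{-1}w^i_\nu-u^{-1}a_\nu\cdot q_\nu.$$
The first term is $\Sigma_\nu(f)$ for an $\hR_p$-valued $f$, so it defines a trivial family. For the second, let the $R^r$-valued function $g$ uniformize $\nu\mapsto q_\nu$, and put
$$f'(\ell^i_{\nu,k})=(u^{-1}a_\nu)^{(k)}\cdot g(\ell^i_{\nu,k}).$$
This depends only on the label, and $\Sigma_\nu(f')-u^{-1}a_\nu\cdot q_\nu\in R\se a_\nu\cdot R^r$. Hence $\xi$ is trivial, and Lemma~\ref{build} applies. \qed

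\section{The forcing}\label{sec:forcing}

From now on $R=\oZ_{(P)}$ with $P$ finite and non-empty, and $D=\{0,\dots,\pi-1\}$. Fix a rational representative of each coset of $\hR$ in $\hQ$. For $v\in\hQ$, let $[v]\in\hR$ be $v$ minus the representative of its coset.

Both of our modules have the following form. Let $L$ be free on a set $X$. For $\delta$ in an index set $S$ and $k<\omega$, let $g_{\delta,k}\in L$ have at least one coefficient equal to $1$. Assume that for each $\delta$ the $g_{\delta,k}$ have disjoint supports, with union $X_\delta$, and that $X_\delta\cap X_{\delta'}$ is finite for $\delta\neq\delta'$. Let $G$ be generated by $L$ and elements $y_{\delta,k}$, subject to
$$\pi y_{\delta,k+1}=y_{\delta,k}-g_{\delta,k},$$
and write $y_\delta=y_{\delta,0}$. Then $G/L\cong Q^{(S)}$, and $X\cup\{y_\delta:\delta\in S\}$ is a maximal independent set. The pure submodule generated by $L$ and the $y_{\delta,k}$ for finitely many $\delta$ is free: for $m$ large, a basis consists of these $y_{\delta,k}$ with $k\geq m$, together with $X$ less one element of coefficient $1$ from each corresponding $g_{\delta,k}$. So $G$ is $\aleph_1$-free. Any function $\chi\colon X\to\hR$ extends uniquely to a homomorphism $G\to\hR$, with $\chi(y_\delta)=\sum_k\pi^k\chi(g_{\delta,k})$.

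Given $\gf\colon G\to\hQ$, call $\chi\colon G\to\hR$ {\bf admissible} if the {\bf digit} $\chi(x)-[\gf(x)]$ belongs to $D$ for every $x\in X$. Let $\oS(\gf)$ consist of the finite partial functions $s$ from $X\cup\{y_\delta:\delta\in S\}$ to $R$ which have a {\bf witness}, that is, an admissible $\chi$ with
$$\chi(b)=[\gf(b)]+s(b)\qquad\text{for all }b\in\dom s.$$
The order is extension. We shall often use the following observation.

\begin{quote}
$(*)$ By changing the digits of an admissible $\chi$ at one element of coefficient $1$ in each $g_{\delta,k}$ with $k\geq m$, we can move $\chi(y_\delta)$ to any point of its coset modulo $\pi^m$.
\end{quote}

Thus, for $m$ large enough in terms of $\dom s$, the equations at the $y_\delta$ can be weakened to congruences modulo $\pi^m$. So being a condition is absolute, and depends only on the values of $\gf$ on $\dom s$ and the corresponding sets $X_\delta$. Also a condition can be extended to any $x\in X$, and in infinitely many ways to any new $y_\delta$. A generic filter therefore yields $\chi\colon G\to\hR$ with $\chi\equiv\gf\pmod Q$, so that $\gf$ splits.

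Our iterations have finite support. At stage $\alpha$ we are given a name for a homomorphism $\psi_\alpha\colon G\to\hQ$. We first add a Cohen generic point $u_\alpha$ of the unit group $\hR^\times$, and then force with $\oS(u_\alpha\psi_\alpha)$, adding $\chi_\alpha$. We use the dense set of conditions whose coordinates are actual finite objects rather than names; these are ordered coordinatewise. Suppose that $2^{|G|}=|G|^+$, that the iterands are c.c.c., and that the length is $|G|^+$. With the usual bookkeeping every homomorphism $G\to\hQ$ in the extension is some $\psi_\alpha$. By Lemma~\ref{unit}, $G$ becomes hereditarily separable.

Elementary submodels will be countable submodels of a large $H(\Theta)$ containing the forcing and the data defining $G$. By the c.c.c., if such a model $M$ contains a name for an element of $\hQ$, then the value of the name under a generic filter $\cG$ is determined by $\cG\cap M$.

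\section{Consistency of Case 4}\label{sec:four}

\begin{theorem}\label{con}
It is consistent with ZFC $+$ $2^{\aleph_0}=\aleph_4$ that all Whitehead $R$-modules are free and there is a non-free hereditarily separable $R$-module of cardinality $\aleph_3$.
\end{theorem}

The main step is a lemma about Baire category. In it, ``generic'' means ``outside a meagre set'', and we use the Kuratowski--Ulam theorem freely.

Let $\Lambda$ be a countable set, each of whose members $\mu$ has an ordinal {\bf level} $|\mu|$. Let $W$ be the product of a Polish space with one copy of $\hR^\times$ for each level $\alpha$; the coordinate in that copy is $u_\alpha$. With $R$ discrete, put
$$\Omega=W\times\hR^\times\times(\hR^2\times R)^\Lambda,$$
and write its points as $(w,t,\langle F^2_\mu,F^3_\mu,r_\mu\rangle_{\mu\in\Lambda})$. Suppose given Borel functions $\psi_\mu\colon\Omega\to\hQ$, where $\psi_\mu$ depends neither on the $u_\alpha$ with $\alpha\geq|\mu|$ nor on the coordinates indexed by members of $\Lambda$ of level $\geq|\mu|$. Define $F^1_\mu$ by
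\begin{equation}\label{three}
F^1_\mu+F^2_\mu+F^3_\mu=[u_{|\mu|}\psi_\mu]+r_\mu,
\end{equation}
and let $F^i=\langle F^i_\mu:\mu\in\Lambda\rangle$. We write $t_p$ for the $p$-component of $t$, and regard $\hQ_p$ as a $\hQ$-module.

\begin{lemma}\label{rigid}
Let $p\in P$, and let $C$ be a countable $Q$-subspace of $\hQ_p$. There are no Borel functions $A_1,A_2,A_3\colon W\times\hR^\Lambda\to\hQ_p$ such that generic points of $\Omega$ satisfy
\begin{equation}\label{rep}
t_p\in A_1(w,F^1)+A_2(w,F^2)+A_3(w,F^3)+C.
\end{equation}
\end{lemma}

\proof
We need two observations.

(I) Any two of $F^1,F^2,F^3$ can serve as the free coordinates without changing which sets are meagre. At each level the change of coordinates is a homeomorphism depending on earlier coordinates, so this is the familiar fact that a finite support iteration of Cohen forcings is equivalent to the product. In particular $(w,F^i)$ is generic at a generic point.

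(II) Any prescription of the residues of finitely many $F^i_\mu$ modulo powers of $\pi$ is met on a non-meagre set. To see this, treat the indices in order of level, using the density of $R$ in $\hR$ to choose $r_\mu$.

Both observations also hold for the remaining coordinates when we fix $w$, $t$, all coordinates below some level, and some of those at that level.

Let $\Lambda_\beta$ be the set of indices of level $<\beta$, and let $\Omega_\beta$ be the corresponding space, with the same $W$. A {\em box} is a set defined by placing $(w,t)$ in a non-empty basic open set and prescribing finitely many residues as in (II). Note that a box does not mention the $r_\mu$. Suppose the lemma is false, and let $\beta$ be least such that (\ref{rep}) holds generically on some box $\mathcal B\se\Omega_\beta$, for some Borel $A_i\colon W\times\hR^{\Lambda_\beta}\to\hQ_p$.

There are $c\in C$ and a basic open $U\se\Omega_\beta$ whose generic points lie in $\mathcal B$ and satisfy
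\begin{equation}\label{exact}
t_p-c=\sum_iA_i(w,F^i).
\end{equation}
Let $\alpha$ be the greatest level of an index mentioned by $U$ or $\mathcal B$, and $K$ the finite set of mentioned indices of that level. If no index is mentioned, put $\alpha=0$ and $K=\emptyset$. Let $\Lambda^+=\Lambda_\beta\setminus(\Lambda_\alpha\cup K)$. Write $v$ for the projection of a point to $\Omega_\alpha$, and put
$$v_i=(w,F^i\rest\Lambda_\alpha),\qquad E_i=F^i\rest K,\qquad Z_i=F^i\rest\Lambda^+.$$
After shrinking $U$, we may suppose it is defined by $v\in U^-$, $r\rest K=r^0$, $E_2\in U_2$ and $E_3\in U_3$, where $U_2,U_3$ are cosets of $\pi^m\hR^K$. We may also suppose that $e=\langle[u_\alpha\psi_\mu]:\mu\in K\rangle$ is generically constant modulo $\pi^m$ on $U^-$, so that $E_1$ ranges over a coset $U_1$. Take $m$ so large that the requirements of $\mathcal B$ on $K$ follow from $E_i\in U_i$ ($i=1,2,3$).

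\smallskip
{\em Step 1: eliminating $\Lambda^+$.} For generic $v\in U^-$ and $(E_2,E_3)\in U_2\times U_3$, each function $Z\mapsto A_i(v_i,E_i,Z)$ is generically constant. Otherwise, for some $k$, one of them generically takes two different values modulo $p^k\hR_p$ on two basic open sets. For each of the other two functions choose a basic open set on which it is generically constant modulo $p^k\hR_p$. By (I) and (II) both combinations of open sets occur at generic points of $U$ with the given $v,E_2,E_3$. This contradicts (\ref{exact}).

If no index was mentioned, $t_p$ is now generically a function of $w$ on $U$, which is absurd. So $K\neq\emptyset$ and $\alpha<\beta$.

\smallskip
{\em Step 2: eliminating $K$.} Fix a generic $v\in U^-$, and call the constants just found $B_i(E_i)$. For generic $E_2,E_3$,
$$B_1(e+r^0-E_2-E_3)+B_2(E_2)+B_3(E_3)=t_p-c.$$
Given $h\in\pi^m\hR^K$, compare the pairs $(E_2+h,E_3)$ and $(E_2,E_3+h)$. We find that $B_2(E_2+h)-B_2(E_2)=B_3(E_3+h)-B_3(E_3)$ generically, so both sides are generically equal to a constant $a(h)$. By symmetry so is $B_1(E_1+h)-B_1(E_1)$. The function $a$ is additive. It is continuous, because modulo any $p^k\hR_p$ the function $B_2$ is generically constant on some open set. As $\oZ$ is dense in $\hR$, we have $a(h)=a\cdot h$ for a vector $a\in\hQ_p^K$. The topological zero-one law now gives constants $b_i$ such that
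\begin{equation}\label{affine}
A_i(v_i,E,Z)=a\cdot E+b_i\qquad\text{for generic }(E,Z)\in U_i\times\hR^{\Lambda^+}.
\end{equation}
Let $r'\in R^K$ be any vector with $e+r'\in U_1+U_2+U_3$. The points over $v$ with $r\rest K=r'$ and all $E_i\in U_i$ belong to $\mathcal B$. So (\ref{rep}) and (\ref{affine}) yield
\begin{equation}\label{shift}
t_p\in a\cdot(e+r')+b_1+b_2+b_3+C.
\end{equation}
Varying one coordinate of $r'$ by $\pi^m$, we conclude that $a\in C^K$.

Since $C$ is countable, a single $a$ serves for a non-meagre set of $v\in U^-$; fix it. Let $O_i$ be the set of $v_i$ for which (\ref{affine}) holds with this $a$ and some $b_i=b_i(v_i)$. The set $O_i$ and the function $b_i$, extended by $0$, are Borel. Choose a generic $v$ in our non-meagre set. By (I), $O_i$ is comeagre in a neighbourhood of $v_i$ for each $i$. Hence there is a box $\mathcal B'\se\Omega_\alpha$, contained in the projection of $\mathcal B$, whose generic points satisfy $v_i\in O_i$ for all $i$. At each such point a suitable $r'$ exists, and (\ref{shift}) follows as before. Thus, generically on $\mathcal B'$,
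\begin{equation}\label{last}
t_p\in u_\alpha\theta+\sum_ib_i(v_i)+C,\qquad\text{where }\theta=\sum_{\mu\in K}a_\mu\psi_\mu.
\end{equation}

{\em Step 3: eliminating $u_\alpha\theta$.} For large $l$, multiplying the coordinate $u_\alpha$ by $1+\pi^l$ is a homeomorphism $v\mapsto v'$ of $\Omega_\alpha$ which preserves $\mathcal B'$. It does not change $t$, $\theta$ or the $F^i\rest\Lambda_\alpha$. Combining (\ref{last}) at $v$ and at $v'$, we obtain
$$t_p\in\sum_i\pi^{-l}\bigl((1+\pi^l)b_i(v_i)-b_i(v'_i)\bigr)+C$$
generically on $\mathcal B'$. The $i$th summand is a Borel function of $v_i$. Since $\alpha<\beta$, this contradicts the choice of $\beta$. \qed

\noindent{\sc Proof of Theorem~\ref{con}.}
Assume the ground model is constructible. Fix an increasing cofinal $\omega$-sequence $\eta_\epsilon$ in each $\epsilon<\omega_3$ of cofinality $\omega$. Let $S$ be the set of triples $\delta=(\delta_1,\delta_2,\delta_3)$ of such ordinals with $\delta_j<\omega_j$. Let $x^j_{\delta,k}$ be the triple, tagged with $j$, obtained from $\delta$ by replacing $\delta_j$ with $\eta_{\delta_j}\rest(k+1)$. Let $X$ be the set of all these, and define $G$ by
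$$g_{\delta,k}=x^1_{\delta,k}+x^2_{\delta,k}+x^3_{\delta,k}.$$
Call $\{x^j_{\delta,k}:k<\omega\}$ the {\bf $j$th ladder} of $\delta$. A ladder which meets an elementary submodel $M$ infinitely often is contained in $M$. If $M$ meets two ladders of $\delta$, then $\delta\in M$. Let $\oP$ be the iteration of section~\ref{sec:forcing}, of length $\omega_4$.

\smallskip
{\em The iterands are c.c.c.} Consider uncountably many conditions in $\oS(\gf)$. After extending and thinning, we may assume that their domains form a $\Delta$-system, that they agree on the root, and that for a fixed $m$ each of them, $s$, has the following property. For $y_\delta\in\dom s$, the $x^j_{\delta,k}$ with $k<m$ lie in $\dom s$, while those with $k\geq m$ lie neither in $\dom s$ nor in any other $X_{\delta'}$ with $y_{\delta'}\in\dom s$. Let $M$ contain the family. Take a member $s\in M$, and another member $s'$ whose domain meets $M$ only in the root. Alter a witness for $s$ so that it has the digits required by $s'$. For each $y_\delta\in\dom s'\setminus M$, correct the value at $y_\delta$ by $(*)$, using a ladder of $\delta$ disjoint from $M$. The result witnesses $s\cup s'$.

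So in the extension $G$ is hereditarily separable and $2^{\aleph_0}=\aleph_4$.

\smallskip
{\em $G$ is not free.} Suppose it has a basis. Then $y_\delta$ lies in the span of the basis elements occurring in members of $X_\delta$. So some $c(\delta)\in X_\delta$ involves a basis element with non-zero $\delta$-component in $G/L$, and the function $c$ is finite-to-one. By Fodor's lemma on $\omega_1$, for all $\delta_2,\delta_3$ there is $\delta_1$ with $c(\delta)$ not on the first ladder. By Fodor's lemma on $\omega_2$, for each $\delta_3$ there are then $\delta_1,\delta_2$ with $c(\delta)$ on the third ladder. Fodor's lemma on $\omega_3$ now gives a contradiction.

\smallskip
{\em Whitehead modules of cardinality $\leq\aleph_3$ are free.} Suppose $H$ is a counterexample. Absorbing an initial part of the iteration, we may assume that $H$ is in the ground model, where it is $\aleph_1$-free and not free, and that $\oP$ forces it to be Whitehead. Apply Lemma~\ref{wit}, with $J\se\omega_4$; then $n\leq3$. Take a name for a map $\gf\colon H\to\hQ$ with $\gf(e_{\nu,1})=u_\nu$ and $\gf(e_{\nu,j})=0$ for $j>1$, and a name for $\chi\colon H\to\hR$ with $\chi\equiv\gf\pmod Q$.

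Use Skolem hulls in a well-ordered $H(\Theta)$ with all these data as constants. As $J$ is large, there is $\nu\in J$ which is not in the hull of any finite initial segment of any $d^i_\nu$. So $\nu$ is not in the hull $M_i$ of $\{d^i_{\nu,k}:k<\omega\}$. Put $A_i=\sum_kp^k\chi(d^i_{\nu,k})_p$ for $i\leq n$. For $n<i\leq3$ put $M_i=M_1$ and $A_i=0$. Then $A_i$ is determined by $\cG\cap M_i$, and by (c) it is forced that
\begin{equation}\label{forced}
(u_\nu)_p\in A_1+A_2+A_3+C,\qquad\text{where }C=\sum_jQa_{\nu,j}.
\end{equation}

Let $N$ be a countable elementary submodel containing all of this. The poset $\oP\cap N$ is the finite support iteration along $N\cap\omega_4$ which adds $u_\alpha$ and then forces with $\oS(u_\alpha\psi_\alpha)\cap N$. A generic filter $\cG$ for it is generic over $N$, so it satisfies (\ref{forced}). We shall put coordinates on $\oP\cap N$ in which (\ref{forced}) contradicts Lemma~\ref{rigid}.

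For $\delta\in S\cap N$ choose $m_\delta$ so that the tails $T^j_\delta=\{x^j_{\delta,k}:k\geq m_\delta\}$ are pairwise disjoint, and each is contained in or disjoint from each $M_i$. Put
$$F^j_{\alpha,\delta}=\sum_{k\geq m_\delta}\pi^{k-m_\delta}\chi_\alpha(x^j_{\delta,k}).$$
Then for some $r_{\alpha,\delta}\in R$
\begin{equation}\label{coord}
F^1_{\alpha,\delta}+F^2_{\alpha,\delta}+F^3_{\alpha,\delta}=[u_\alpha\psi_\alpha(y_{\delta,m_\delta})]+r_{\alpha,\delta}.
\end{equation}
Given the values of $u_\alpha\psi_\alpha$ on $T^j_\delta$, the sequence of digits on $T^j_\delta$ corresponds homeomorphically to $F^j_{\alpha,\delta}\in\hR$. Given $u_\alpha\psi_\alpha$ and finitely many digits, $r_{\alpha,\delta}$ and the value of a condition at $y_\delta$ determine each other. So forcing with $\oS(u_\alpha\psi_\alpha)\cap N$ amounts to adding a Cohen generic point with the following coordinates: the digits outside the tails and, for each $\delta$, the number $r_{\alpha,\delta}$ and any two of the $F^j_{\alpha,\delta}$. Hence $\oP\cap N$ amounts to adding a Cohen generic point of the product of all these coordinates and the $u_\alpha$. Each $\psi_\alpha(y_{\delta,m_\delta})$ is a Borel function of the coordinates at earlier stages.

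Say that $M_i$ {\em claims} a ladder of $\delta$ if the ladder is a subset of $M_i$ but $\delta\notin M_i$. Each $M_i$ claims at most one ladder of $\delta$. Call $\delta$ {\em critical} if all three ladders are claimed, and in that case renumber them so that $M_i$ claims the $i$th. Otherwise renumber them so that the first is unclaimed. In both cases take $F^2_{\alpha,\delta}$ and $F^3_{\alpha,\delta}$ as the free coordinates. Let $\Lambda$ consist of the pairs $(\alpha,\delta)$, of level $\alpha$, with $\alpha\in N\cap\omega_4$, $\alpha\neq\nu$ and $\delta$ critical. Let $t=u_\nu$, and let $w$ comprise all other coordinates not indexed by $\Lambda$. This is the setting of Lemma~\ref{rigid}.

It remains to compute $\cG\cap M_i$ in a Borel way from $w$ and $F^i=\langle F^i_\mu:\mu\in\Lambda\rangle$. We do so by recursion on $\alpha\in M_i\cap\omega_4$. The earlier stages give $\psi_\alpha$ on $G\cap M_i$, and $u_\alpha$ is part of $w$ because $\alpha\neq\nu$. The digits outside the tails are part of $w$. For the digits on a tail $T^j_\delta\se M_i$ we need only $F^j_{\alpha,\delta}$, and there are three possibilities.
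\begin{itemize}
\item If $\delta$ is critical, then $j=i$, and the value is part of $F^i$.
\item If $\delta$ is not critical and $j\neq1$, the value is part of $w$.
\item If $\delta$ is not critical and $j=1$, then $\delta\in M_i$, since this ladder is unclaimed. So the value is given by (\ref{coord}).
\end{itemize}
Thus we know $\chi_\alpha$ on $X\cap M_i$, and hence at each $y_\delta\in M_i$. This completes the recursion, and (\ref{forced}) contradicts Lemma~\ref{rigid}.

\smallskip
{\em Larger Whitehead modules are free.} The principle $\diamondsuit^*_{\omega_4}$ holds in the constructible universe, and is preserved by c.c.c.\ forcing of cardinality $\aleph_4$ (guess names). It implies $\diamondsuit_{\omega_4}(E)$ for every stationary $E$. If $\lambda>\aleph_4$ is regular, every stationary subset of $\lambda$ in the extension contains a constructible stationary set, on which $\diamondsuit$ is preserved because $|\oP|<\lambda$. Induction on cardinality, using the facts recalled in the Preliminaries, now shows that every Whitehead module is free. \qed

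Theorems~\ref{zfc} and \ref{con} together prove Theorem~\ref{main}.

\section{Modules of cardinality $\aleph_1$}\label{sec:one}

In this section we prove Theorem~\ref{small}. Assume GCH, let $S$ be a stationary and co-stationary set of countable limit ordinals, and let $X=\{x_\xi:\xi<\omega_1\}$, which we identify with $\omega_1$. Let $\oP_0$ be the finite support product, over $\delta\in S$, of countable posets adding a Cohen generic $t_\delta\in\hR$ and a sequence $\langle g_{\delta,k}:k<\omega\rangle$. The sequence is approximated by finite initial segments. Each term must have a coefficient $1$, and its support must lie below $\delta$ and above the supports of the earlier terms. So $X_\delta$ is cofinal in $\delta$ of type $\omega$, and $G$ is defined.

Follow $\oP_0$ with the iteration of section~\ref{sec:forcing}, of length $\omega_2$. Let $\oP_\alpha$ be the forcing before stage $\alpha$, including $\oP_0$, and let $V_\alpha$ be the resulting model. Let $\oC$ be Cohen forcing.

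For $s\in\oS(\gf)$ and a limit ordinal $\delta$, let $s\rest\delta$ be the restriction of $s$ to the $x_\xi$ and $y_\xi$ with $\xi<\delta$. Call $s$ {\bf $\delta$-closed} if $\dom s$ contains the finite set $X_\epsilon\cap\delta$ whenever $\epsilon>\delta$ and $y_\epsilon\in\dom s$. Every condition has a $\delta$-closed extension.

\begin{quote}
(A) Let $s$ be $\delta$-closed, and let $s'=s'\rest\delta$ be a condition extending $s\rest\delta$. If $y_\delta\notin\dom s$, or if $s'\cup(s\rest\{y_\delta\})$ is a condition, then $s\cup s'$ is a condition.
\end{quote}

Indeed, use a witness for $s'\cup(s\rest\{y_\delta\})$ below $\delta$ and a witness for $s$ from $\delta$ on. Pressing down on the limit ordinals outside $S$, we see from (A) that the iterands are c.c.c. So $G$ is hereditarily separable in $V_{\omega_2}$.

Let $M$ be an elementary submodel and $\delta=M\cap\omega_1$. For a condition $q$, let $q\cap M$ be the result of discarding the stages outside $M$, and restricting the $\oP_0$-part and the $\oS$-parts to $\delta$. Call $q$ {\bf normal} if $q\cap M$ is a condition and, at each stage in $M$, the earlier part of $q$ forces the $\oS$-part to be $\delta$-closed.

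The normal conditions are dense. To see this, work downward through the stages in $M$ which belong to the support. At each, first strengthen the earlier part to decide a $\delta$-closed extension $s$ of the $\oS$-part, and put $s$ in its place. Then strengthen the earlier part to extend a member of a maximal antichain in $M$ deciding whether $s\rest\delta$ is a condition. The process ends because the stages decrease. By (A) and induction on stages we have:

\begin{quote}
(B) If $\delta\notin S$, a normal $q$ is compatible with every extension of $q\cap M$ in $M$. So the conditions in $M$ form a complete suborder.
\end{quote}

All this applies equally to the part of the iteration remaining over $V_\alpha[u_\alpha]$, and in the presence of an extra factor $\oC$. Finally, a condition leaves all sufficiently high digits free, so:

\begin{quote}
(C) If $a\not\equiv0\pmod{\pi^l}$, then $a\chi_\alpha\bmod\pi^l$ does not agree on a final segment of $X$ with a function from a model over which $\chi_\alpha$ is generic.
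\end{quote}

Call a homomorphism $f\colon G\to\hR$ a {\bf solution} if, for some non-zero $e\in R$,
$$f(y_\delta)\equiv e\,t_\delta\pmod Q\qquad\text{for all }\delta\in S.$$
If $G$ is Whitehead, there is a solution by Lemma~\ref{unit}. So Theorem~\ref{small} follows from the next lemma.

\begin{lemma}
For $\beta\leq\omega_2$, no condition in $\oP_\beta\times\oC$ forces that there is a solution.
\end{lemma}

\proof
Let $\beta$ be the least counterexample, and let $q_0$ force that $f$ is a solution with a given multiplier $e$. If $\beta=0$, take $M$ containing the name of $f$ with $\delta=M\cap\omega_1\in S$. Then $f(y_\delta)$ is determined by coordinates over which $t_\delta$ is generic, which is impossible. So $\beta>0$. For $\alpha<\beta$ and $l\geq1$ consider the statement

\begin{quote}
$(\dagger_{\alpha,l})$ for some $a\in R$, the function $f-a\chi_\alpha\bmod\pi^l$ agrees on a final segment of $X$ with a function in $V_\alpha[u_\alpha]$.
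\end{quote}

{\em Case I: for some $\alpha$, an extension $q_1$ of $q_0$ forces $(\dagger_{\alpha,l})$ for all $l$.}
By (C), $a$ is unique modulo $\pi^l$, so these values converge to some $a\in\hR$. Put $f_0=f-a\chi_\alpha$. Work in $V_\alpha[u_\alpha]$ with the remaining forcing, and take $M$ containing $q_1$ and the relevant names, with $\delta=M\cap\omega_1\notin S$. For a generic $\cG$ containing $q_1$, both $a$ and $f_0$ are determined by $\cG\cap M$. Indeed, for each $l$ it decides the final segment, the function in $V_\alpha[u_\alpha]$, and the values of $f_0$ below $\delta$.

Take $\epsilon\in S$ above $\delta$. The generic digits of $\chi_\alpha$ on $X_\epsilon\cap\delta$ can be extended to a condition in $\oS(u_\alpha\psi_\alpha)$ by two different values at $y_\epsilon$. By (B), each of these occurs in a generic filter with the same trace on $M$. In both cases $a\chi_\alpha(y_\epsilon)\equiv et_\epsilon-f_0(y_\epsilon)\pmod Q$, and subtracting shows that $a\in Q$. Therefore
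$$f_0(y_\epsilon)\equiv et_\epsilon-au_\alpha\psi_\alpha(y_\epsilon)\pmod Q\qquad\text{for all }\epsilon\in S.$$

By (B), $f_0$ lies in an extension of $V_\alpha[u_\alpha]$ by a countable poset, hence in a Cohen extension. So over $V_\alpha$ the existence of such an $f_0$, for this rational $a$, is forced by a condition in the product adding $u_\alpha$ and a Cohen real. For large $l$, replacing $u_\alpha$ by $(1+\pi^l)u_\alpha$ gives another generic filter containing that condition, with the same extension. Let $f_0'$ be the corresponding homomorphism. Then $(1+\pi^l)f_0-f_0'$ is a solution, with multiplier $\pi^le$, in a Cohen extension of $V_\alpha$. This contradicts the minimality of $\beta$.

\smallskip
{\em Case II: $q_0$ forces that for each $\alpha<\beta$ some $(\dagger_{\alpha,l})$ fails.}
In the ground model take $M$ containing $q_0$, $\beta$ and the name of $f$, with $\delta=M\cap\omega_1\in S$. Take a normal extension $q$ of $q_0$ which decides the rational $f(y_\delta)-et_\delta$ and mentions $y_\delta$ at stage $0$. Let $\alpha$ be the last stage in $M$ at which $q$ mentions $y_\delta$.

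We may assume that $q\cap M$ forces the failure of $(\dagger_{\alpha,l})$ for a specific $l$. Indeed, some $q'\in M$ which extends $q\cap M$ and is compatible with $q$ does so. Take a normal common extension of $q$ and $q'$ through stage $\alpha$, followed by their union at later stages. By (A) this is a normal condition, and $\alpha$ is unchanged.

Let $\alpha_1<\dots<\alpha_m=\alpha$ be the stages in $M$ at which $q$ mentions $y_\delta$. Suppose $q$ specifies exactly $k$ terms $g_{\delta,j}$, and put $b=\sum_{j<k}\pi^jg_{\delta,j}$. By deciding more of $t_\delta$, arrange that for some $c\in R$
\begin{equation}\label{value}
q\Vdash f(y_\delta)\equiv c\pmod{\pi^{k+l}}.
\end{equation}
We shall choose further terms $g_{\delta,j}$ so as to violate this. The values which $q$ requires of the $\chi_{\alpha_j}(y_\delta)$ may depend on our choice, so we prepare for all of them.

Cut $\oP_\beta\times\oC$ into $m+1$ consecutive pieces, with the $j$th cut between $u_{\alpha_j}$ and $\chi_{\alpha_j}$. For each sequence $v=(v_1,\dots,v_j)$ of residues modulo $\pi^{k+l}$, where $0\leq j\leq m$, choose a filter $\cG_v$ which is generic over $M$ for the first $j+1$ pieces. It is to contain the corresponding part of $q\cap M$, and to extend the filters of the initial segments of $v$. Choose the new pieces one at a time, each generic over the extension of $M$ by all those chosen before. For $j\geq1$, call $v$ {\em good} if in $M[\cG_{v\rest(j-1)}]$ the requirement $\chi_{\alpha_j}(b)\equiv v_j\pmod{\pi^k}$ is compatible with the $\oS$-part of $q\cap M$ at $\alpha_j$. In that case let $\cG_v$ meet this requirement.

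Let $\chi^v$ be the interpretation of $\chi_{\alpha_j}$ by $\cG_v$ and, when $j=m$, let $f^v$ be that of $f$. Reduce these functions modulo $\pi^l$ and restrict them to a final segment of $\delta$ above the support of $b$. List them in order of construction, with $f^v$ just after $\chi^v$. By (C), $a\chi^v$ is not a linear combination of earlier functions unless $a\equiv0\pmod{\pi^l}$. Nor is $f^v$ such a combination. For otherwise some $f^v-a\chi^v$ would lie both in $M[\cG_v]$ and in the extension by the earlier pieces. By mutual genericity it would lie in $M[\cG_{v\rest(m-1)}]$, contrary to the failure of $(\dagger_{\alpha,l})$.

The ring $R/\pi^lR$ is self-injective. So, proceeding along the list, we can define a linear functional on the finite module spanned by these functions which has any prescribed values at the $\chi^v$ and avoids one prescribed value at each $f^v$. By finite duality, every such functional is evaluation at some $g\in L$ supported in our final segment. Choose $g$ so that $b'=b+\pi^kg$ satisfies, modulo $\pi^{k+l}$,
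\begin{equation}\label{tree}
\begin{array}{ll}
\chi^v(b')\equiv v_j&\text{for all good $v$ of length $j$},\\
f^v(b')\not\equiv c&\text{for all $v$ of length $m$}.
\end{array}
\end{equation}
By the pigeonhole principle there are differences $x-x'$, arbitrarily high in $\delta$, on which all our functions vanish modulo $\pi^l$. Let $g_{\delta,k}$ be $g$ plus one such difference above its support, and let $g_{\delta,k+1},\dots,g_{\delta,k+l-1}$ be successively higher ones. Then (\ref{tree}) still holds for $b'=\sum_{j<k+l}\pi^jg_{\delta,j}$.

Choose conditions $q_v\in\cG_v$ which extend the corresponding parts of $q\cap M$, force the corresponding statements in (\ref{tree}), and decide which immediate successors of $v$ are good. Working down from the longest sequences, we can arrange that $q_{v\rest j}$ is always the restriction of $q_v$. Finally choose $g_{\delta,k+l}$ with support above all the $x_\xi$ and $y_\xi$ mentioned in the $q_v$.

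We now pass, piece by piece, to a generic filter over the ground model which contains $q$, the new terms, and one of the $q_v$ of length $m$. In $\oP_0$ there is no conflict, and at stages other than the $\alpha_j$ compatibility follows from (A). Suppose we have reached the $j$th cut and have determined $v\rest(j-1)$. The value which $q$ requires of $\chi_{\alpha_j}(y_\delta)$ is now known; let $v_j$ be its residue modulo $\pi^{k+l}$. A witness for the $\oS$-part $s$ of $q$ at $\alpha_j$ sends $b$ to $v_j$ modulo $\pi^k$. Since $q_{v\rest(j-1)}$ decides goodness, $v\rest j$ is good. So the $\oS$-part $s'$ of $q_{v\rest j}$ at $\alpha_j$ has a witness sending $b'$ to $v_j$ modulo $\pi^{k+l}$. Applying $(*)$ to the terms from $g_{\delta,k+l}$ on, which does not disturb $s'$, we see that $s'\cup(s\rest\{y_\delta\})$ is a condition. By (A) we can continue.

In the resulting extension $f(y_\delta)\equiv f(b')\not\equiv c\pmod{\pi^{k+l}}$, contrary to (\ref{value}). \qed

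The paper \cite{EMS} also asks for a combinatorial equivalent to the existence of a hereditarily separable module which is not Whitehead, and we have not found one. Our results raise two further questions:

\begin{quote}
Is the conclusion of Theorem~\ref{small} consistent with CH? Can Case 4 occur for a countable discrete valuation ring of mixed characteristic whose residue field is infinite?
\end{quote}

\end{document}
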